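\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,theorem}
\allowdisplaybreaks

\newcommand{\bE}{{\bf E}}
\newcommand{\bP}{{\bf P}}
\newcommand{\bM}{{\bf M}}
\newcommand{\Ran}{{\bf R}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\un}{{\bf 1}}
\newcommand{\supp}{{\rm supp}\,}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\cqfd}{\hfill$\blacksquare$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
{\theorembodyfont{\rmfamily}\newtheorem{remark}{Remark}[section]}

\begin{document}

\title{{\bf THE PACKING MEASURE OF THE SUPER-BROWNIAN RANGE: A SHORT PROOF.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Duquesne's theorem: in dimensions $d\geq 5$, the
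occupation measure of Super-Brownian motion is a constant multiple of the
packing measure of its range, for the gauge $g(r)=r^4(\log\log 1/r)^{-3}$.
The proof rests on one small-ball estimate at a typical point. The exceptional
points of the range are handled by a deterministic inequality. We also obtain
the value of the constant, which is $27/8$ times the branching parameter in
every dimension $d\geq5$.
\end{abstract}

\section{Introduction}

This paper gives a new proof that the range of Super-Brownian motion has an
exact packing measure in dimensions $d\geq5$. The exact Hausdorff gauge of the
range was found by Dawson, Iscoe and Perkins \cite{DIP} for $d\geq5$ and by
Le Gall \cite{LGRange} for $d=4$. The packing theorem is due to Duquesne
\cite{Du}. Duhalde and Duquesne \cite{DD} extended it to general branching
mechanisms. Both papers compute the lower density of the occupation measure at
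typical points. They then discard the remaining points by a second probabilistic
analysis, which concerns a snake that hits a small ball. Our main observation is
that this second analysis is unnecessary: the estimate at typical points already
controls every point of the range.

\medskip

We now state the results. Let $M_f(\bR^d)$ be the space of finite Borel
measures on $\bR^d$ with the weak topology, let $(K_t)$ be the semigroup of
standard Brownian motion, and let $\beta>0$. Super-Brownian motion is the
c\`adl\`ag $M_f(\bR^d)$-valued Markov process $(Z_t,\,t\geq0;\ \bP_\mu)$ such
that, for bounded continuous $\varphi\geq0$,
$$
\bE_\mu\big[e^{-\langle Z_t,\varphi\rangle}\big]=e^{-\langle\mu,v_t\rangle},
\qquad\textrm{where}\quad v\geq 0,\quad
v_t+2\beta\int_0^tK_{t-s}(v_s^2)\,ds=K_t\varphi .
$$
Its range and its occupation measure are
$$
\Ran=\bigcup_{\varepsilon>0}\overline{\bigcup_{t\geq\varepsilon}\supp Z_t}
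\qquad\textrm{and}\qquad \bM=\int_0^\infty Z_t\,dt .
$$
For $0<r<1/e$, put $\ell(r)=\log\log 1/r$ and $g(r)=r^4\ell(r)^{-3}$. Let
$\cP_g$ be the associated packing measure, normalised as in \cite{Du} (see
Section \ref{packsec}).

\begin{theorem}\label{main}
Let $d\geq5$ and $\mu\in M_f(\bR^d)$. Then $\bP_\mu$-a.s., for every Borel set
$A$,
$$ \bM(A)=\tfrac{27}{8}\,\beta\,\cP_g(A\cap\Ran). $$
\end{theorem}

This is Theorem 1.1 of \cite{Du}, where the place of $27/8$ is taken by an
unspecified constant $\kappa_d$. To our knowledge, its value is new. We deduce
the theorem from two statements on lower densities. Write $B(x,r)$ for the open
ball, and for a measure $\nu$ put
$$ \Theta(\nu,x)=\liminf_{r\to0+}\frac{\nu(B(x,r))}{g(r)} . $$

\begin{theorem}\label{typical}
Let $d\geq5$. Then $\bP_\mu$-a.s., $\Theta(\bM,x)=\frac{27}{8}\beta$ for
$\bM$-almost every $x$.
\end{theorem}

\begin{theorem}\label{every}
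Let $d\geq5$. Then $\bP_\mu$-a.s.\ there is a finite measure $\nu$, absolutely
continuous with respect to $\bM$, such that $\Theta(\nu,x)\geq1$ for
\emph{every} $x\in\Ran$.
\end{theorem}

Theorem \ref{every} forces each $\bM$-null subset of $\Ran$ to be $\cP_g$-null.
To build $\nu$, we weight $\bM$ by the square of a maximal function that is
large where $\bM$ is thin. The finiteness of $\nu$ only involves typical
points, and the bound on $\Theta(\nu,\cdot)$ is deterministic
(Lemma \ref{determ}). This replaces the description of the snake at a hitting
time, the Girsanov transform and the count of dyadic cubes in \cite{Du}. It also
lets us work under $\bP_\mu$ throughout, so we need not study how different
excursions intersect. Moreover, our small-ball estimate (Lemma \ref{small}) is
sharp on the logarithmic scale, so Theorem \ref{typical} follows from the two
Borel--Cantelli lemmas. We need no zero-one law, no second moment argument, no
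tail asymptotics for stable laws and no estimate on the Brownian Tree.

Several ingredients are borrowed. The combination of a Palm formula with a
density theorem is the plan of \cite{LGRange} and \cite{Du}. Lemma \ref{small}
sharpens two devices of \cite{Du}: bounding a Laplace transform through a
Brownian exit time, and asking the first clusters along the spine to be light
and the later ones to miss the ball. Lemma \ref{determ} is a variant of
De Giorgi's iteration over shrinking balls \cite{DG}. Related iterations are
used to derive lower bounds on volumes from Sobolev inequalities; see
\cite{HKT,KMR}.

\medskip

Section \ref{packsec} contains the density theorem for packing measures.
Section \ref{palmsec} lists the classical facts on $Z$ that we use and derives
the Palm formula from them. The small-ball estimate is proved in
Section \ref{estsec}. Theorems \ref{typical} and \ref{every} are proved in
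Section \ref{proofsec}, and Theorem \ref{main} in Section \ref{mainsec}.

\section{Notation, definitions and preliminary results.}

From now on $d\geq5$. The process $Z/\beta$ has branching parameter $1$ and the
same range as $Z$, so \emph{we assume that $\beta=1$}. We write $B_r=B(0,r)$.
The letter $C$ denotes finite constants that depend only on $d$.

\subsection{Packing measures.}\label{packsec}

For $A\subset\bR^d$, let $\cP_g^{(\varepsilon)}(A)$ be the supremum of
$\sum_i g(r_i)$ over finite families of disjoint closed balls
$\overline B(x_i,r_i)$ with $x_i\in A$ and $r_i\leq\varepsilon$. Put
$$
\cP_g^*(A)=\lim_{\varepsilon\to0+}\cP_g^{(\varepsilon)}(A),\qquad
\cP_g(A)=\inf\Big\{\sum_n\cP^*_g(E_n)\ ;\ A\subset\bigcup_nE_n\Big\}.
$$
Then $\cP_g$ is a measure on the Borel sets (Taylor and Tricot \cite{TT}). The
function $\Theta(\nu,\cdot)$ is Borel, since rational radii suffice in its
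definition. The next lemma is the standard density theorem (see \cite{TT} and
Edgar \cite{Ed}). We include a proof because the constants matter here.

\begin{lemma}\label{density}
Let $\nu\in M_f(\bR^d)$, let $A$ be a Borel set and let $0<\kappa<\infty$.
\begin{itemize}
\item[(i)] If $\Theta(\nu,\cdot)\geq\kappa$ on $A$, then
$\nu(A)\geq\kappa\,\cP_g(A)$.
\item[(ii)] If $\Theta(\nu,\cdot)\leq\kappa$ on $A$, then
$\nu(A)\leq\kappa\,\cP_g(A)$.
\end{itemize}
\end{lemma}

\pf (i) Let $0<a<\kappa$ and let $U\supset A$ be open. Let $A_n$ be the set of
$x\in A$ such that $B(x,r)\subset U$ and $\nu(B(x,r))\geq ag(r)$ for all
$r\leq1/n$. Then $a\cP_g(A_n)\leq a\cP_g^{(1/n)}(A_n)\leq\nu(U)$. The Borel sets
$A_n$ increase to $A$, and $\nu$ is outer regular, which gives (i).

(ii) Let $a>\kappa$, $E\subset A$ and $\varepsilon>0$. Each $x\in E$ is the
centre of arbitrarily small closed balls with $\nu(\overline B(x,r))\leq ag(r)$.
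By Vitali's covering theorem for Radon measures (\cite{Ma}, Theorem 2.8),
countably many disjoint such balls, of radii at most $\varepsilon$, cover $E$ up
to a $\nu$-null set. So the outer $\nu$-measure of $E$ is at most $a\cP^*_g(E)$.
Summing over a countable cover of $A$ by subsets of $A$ gives (ii). \cqfd

\subsection{The occupation measure and its Palm formula.}\label{palmsec}

\noindent
$\bullet$ {\it Classical facts.} Apart from the Markov property, we use only the
following properties of $Z$. They can be found in Le Gall \cite{LGbook},
Chapters II and IV, and in Perkins \cite{Pe}, Chapter II; (b) goes back to Iscoe
\cite{Is}. Here $f$ and $\varphi$ are bounded nonnegative Borel functions, and
$G=\int_0^\infty K_t\,dt$.

\begin{itemize}
\item[(a)] The total mass $\langle Z_t,1\rangle$ has mean $\langle\mu,1\rangle$,
and a.s.\ it vanishes for all large $t$. In particular, $\bM$ is finite.

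\item[(b)] We have
$\bE_\mu[\exp(-\langle Z_t,\varphi\rangle-\int_0^t\langle Z_s,f\rangle ds)]
=e^{-\langle\mu,v_t\rangle}$, where $v$ is the nonnegative solution of
\begin{equation}\label{evol}
v_t+2\int_0^tK_{t-s}(v_s^2)\,ds=K_t\varphi+\int_0^tK_sf\,ds .
\end{equation}

\item[(c)] There is a $\sigma$-finite measure $\bN_0(d\cM)$ on $M_f(\bR^d)$, the
law of the occupation measure of one cluster started at $0$, such that
$$
\bE_\mu\big[e^{-\langle\bM,f\rangle}\big]=e^{-\langle\mu,u_f\rangle},
\qquad u_f(x):=\bN_0\big(1-e^{-\langle\cM,f(x+\cdot)\rangle}\big).
$$
We have $\bN_0(\langle\cM,f\rangle)=Gf(0)$, and $u_f+2G(u_f^2)=Gf$ if $f$ has
compact support. For constants $\lambda,r>0$,
\begin{equation}\label{scalu}
u_\lambda=\sqrt{\lambda/2}\qquad\textrm{and}\qquad
u_{r^{-4}f(\cdot/r)}(x)=r^{-2}u_f(x/r).
\end{equation}
\end{itemize}

\noindent
$\bullet$ {\it The range.} Put $\bM_t=\int_t^\infty Z_s\,ds$. If $U$ is open,
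right-continuity gives $Z_t(U)\leq\liminf_{s\downarrow t}Z_s(U)$. Hence
$\bM_\varepsilon(U)=0$ if and only if $Z_t(U)=0$ for all $t\geq\varepsilon$.
Therefore
\begin{equation}\label{range}
\Ran=\bigcup_{\varepsilon>0}\supp\bM_\varepsilon .
\end{equation}
In particular, $\Ran$ is a Borel set that carries $\bM$.

\medskip\noindent
$\bullet$ {\it The spine.} Under an auxiliary probability $\bP$, take three
independent objects: a Brownian motion $\xi$ in $\bR^d$ started at $0$, a
Poisson measure $\sum_j\delta_{(t_j,\cM_j)}$ on $(0,\infty)\times M_f(\bR^d)$
with intensity $4\,dt\,\bN_0(d\cM)$, and a measure $\bM'$ distributed as $\bM$
under $\bP_\mu$. For $0\leq s<t\leq\infty$, define
$$
Y_{s,t}(A)=\sum_{s<t_j\leq t}\cM_j(A-\xi_{t_j}),\qquad Y_t=Y_{0,t},\qquad
S_t=Y_t(\bR^d).
$$
The exponential formula for Poisson measures gives
\begin{equation}\label{lapY}
\bE\big[e^{-\langle Y_{s,t},f\rangle}\,\big|\,\xi\big]
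=\exp\Big(-4\int_s^tu_f(\xi_v)\,dv\Big).
\end{equation}
We record three consequences of this construction. First, (\ref{scalu}) and
Brownian scaling show that
\begin{equation}\label{scalY}
Y_{r^2t}(B_r)\ \textrm{ has the law of }\ r^4\,Y_t(B_1).
\end{equation}
Second, $S$ is independent of $\xi$, and
$\bE[e^{-\lambda S_t}]=e^{-2t\sqrt{2\lambda}}$. This is the Laplace transform of
the Brownian passage time at level $2t$. So, if $\eta$ is a standard real
Gaussian variable,
\begin{equation}\label{lawS}
S_t\ \textrm{ has the law of }\ 4t^2/\eta^2 .
\end{equation}
Third, the first moment formula in (c) and the bound
$\bP(\xi_v\in B_r)\leq Cr^dv^{-d/2}$ give
\begin{equation}\label{far}
\bE\big[Y_{t,\infty}(B_r)\big]
=4\int_t^\infty\!ds\int_s^\infty\!dv\ \bP(\xi_v\in B_r)
\leq C\,r^4\,(r^2/t)^{(d-4)/2}.
\end{equation}

\noindent
$\bullet$ {\it Palm formula.} The next lemma is a form of the classical Palm
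formula (see Dawson and Perkins \cite{DP}). We derive the version that we need.

\begin{lemma}\label{palm}
For every $t>0$ and every measurable functional $\Phi\geq0$,
\begin{multline*}
\bE_\mu\Big[\int Z_t(dy)\,\Phi\big(\bM(B(y,r))\,;\,r>0\big)\Big]\\
=\int\mu(dx)\,\bE\Big[\Phi\big(Y_t(B_r)+\bM'(B(x-\xi_t,r))\,;\,r>0\big)\Big].
\end{multline*}
\end{lemma}

\pf by (b), (c) and the Markov property at time $t$,
\begin{equation}\label{joint}
\bE_\mu\big[e^{-\varepsilon\langle Z_t,\varphi\rangle-\langle\bM,f\rangle}\big]
=e^{-\langle\mu,v^\varepsilon_t\rangle},
\end{equation}
where $v^\varepsilon$ solves (\ref{evol}) with $u_f+\varepsilon\varphi$ in place
of $\varphi$. Taking $\mu=\delta_x$ shows that $v^\varepsilon_t\geq v^0_t=u_f$.
By subtraction, $q=(v^\varepsilon-u_f)/\varepsilon$ solves the linear equation
$$ q_t+2\int_0^tK_{t-s}\big((v^\varepsilon_s+u_f)\,q_s\big)\,ds=K_t\varphi . $$
Thus $0\leq q\leq\sup\varphi$, so $v^\varepsilon\to u_f$ uniformly as
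$\varepsilon\to0$. By the Feynman--Kac formula,
$$
q_t(x)=\bE\Big[\varphi(x+\xi_t)\,
e^{-2\int_0^t(v^\varepsilon_{t-s}+u_f)(x+\xi_s)\,ds}\Big].
$$
We differentiate (\ref{joint}) at $\varepsilon=0$ and use (\ref{lapY}):
\begin{align*}
\bE_\mu\big[\langle Z_t,\varphi\rangle e^{-\langle\bM,f\rangle}\big]
&=e^{-\langle\mu,u_f\rangle}\int\mu(dx)\,
\bE\Big[\varphi(x+\xi_t)\,e^{-4\int_0^tu_f(x+\xi_s)ds}\Big]\\
&=\int\mu(dx)\,\bE\Big[\varphi(x+\xi_t)\,
e^{-\langle Y_t,f(x+\cdot)\rangle-\langle\bM',f\rangle}\Big].
\end{align*}
These test functions determine a finite measure on $\bR^d\times M_f(\bR^d)$. So
the stated formula holds with $Y_t(B(\xi_t,r))+\bM'(B(x+\xi_t,r))$ as the
argument of $\Phi$ on the right. To conclude, reverse time on $[0,t]$: replacing
$\xi_s$ by $\xi_{t-s}-\xi_t$ and $t_j$ by $t-t_j$ preserves the law, and it
turns $(\xi_t,Y_t)$ into $(-\xi_t,Y_t(\xi_t+\cdot))$. \cqfd

\subsection{Estimates.}\label{estsec}

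We start with an explicit form of the hitting bound of \cite{DIP}, proved by the
usual comparison argument. Put $w=\infty$ on $\overline B_1$ and
$$
w(x)=\tfrac32(d-2)^2\,\frac{H(x)}{(1-H(x))^2},\qquad H(x)=|x|^{2-d},\qquad|x|>1 .
$$

\begin{lemma}\label{barrier}
For every $\lambda>0$, we have $u_{\lambda\un_{B_1}}\leq w$.
\end{lemma}

\pf let $f=\lambda\un_{B_1}$ and $u=u_f$. By (c), $u=G(f-2u^2)$ and
$0\leq u\leq Gf\leq C\lambda(1+|x|)^{2-d}$. So $u$ is the Newtonian potential of
a bounded integrable function. It is therefore $C^1$ on $\bR^d$, and then $C^2$
outside $\overline B_1$, where $\Delta u=4u^2$. In that region $H$ is harmonic
and $|\nabla H|\leq(d-2)H$, so
$$ \Delta w=\tfrac32(d-2)^2\,\frac{4+2H}{(1-H)^4}\,|\nabla H|^2\leq4w^2 . $$
Now $u-w$ tends to $-\infty$ at the unit sphere and to $0$ at infinity. If it
were positive somewhere, it would have a positive maximum. At that point
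$0\geq\Delta(u-w)\geq4(u^2-w^2)>0$, which is impossible. \cqfd

The next lemma is our small-ball estimate. Put
$p_t(z)=\bP(Y_t(B_1)\leq z^{-3})$. By (\ref{scalY}),
\begin{equation}\label{link}
\bP\big(Y_{r^2t}(B_r)\leq a^{-3}g(r)\big)=p_t\big(a\,\ell(r)\big),\qquad a>0 .
\end{equation}

\begin{lemma}\label{small}
As $z\to\infty$, both $p_1(z)$ and $p_\infty(z)$ are of the form
$\exp(-\frac32z+o(z))$.
\end{lemma}

\pf since $p_\infty\leq p_1$, we bound $p_1$ from above and $p_\infty$ from
below. In both steps, $\tau$ is the exit time of $\xi$ from $B_\rho$.

\medskip\noindent
$\bullet$ {\it Upper bound.} Fix $\rho\in(0,1)$ and put $f=\frac12z^4\un_{B_1}$.
If $x\in B_\rho$, then $B(x,1-\rho)\subset B_1$. So (\ref{scalu}), with $r=1/z$,
gives
$$ u_f(x)\geq z^2\,u_{\frac12\un_{B_{(1-\rho)z}}}(0). $$
By monotone convergence, the last factor tends to $u_{1/2}=1/2$ as $z\to\infty$.
Put $b=2\rho z$. For large $z$ we then have $4u_f\geq b^2/2$ on $B_\rho$.
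Markov's inequality and (\ref{lapY}) give
$$
p_1(z)\leq e^{z/2}\,\bE\big[e^{-\langle Y_1,f\rangle}\big]
\leq e^{z/2}\,\bE\big[e^{-b^2(\tau\wedge1)/2}\big]
\leq e^{z/2}\Big(\bE\big[e^{-b^2\tau/2}\big]+e^{-b^2/2}\Big).
$$
By rotation invariance, $\xi_\tau$ is uniform on the sphere of radius $\rho$ and
independent of $\tau$. Let $\xi^{(1)}$ be the first coordinate of $\xi$.
Stopping the martingale $\exp(b\xi^{(1)}_t-b^2t/2)$ at $\tau$ yields
$$ \bE\big[e^{-b^2\tau/2}\big]=1\big/\,\bE\big[e^{b\xi^{(1)}_\tau}\big]
=e^{-b\rho+o(b)} . $$
Hence $\limsup z^{-1}\log p_1(z)\leq\frac12-2\rho^2$. Let $\rho\uparrow1$.

\medskip\noindent
$\bullet$ {\it Lower bound.} Fix $\rho>1$. For $|x|=\rho$, put
$$ c_\rho=\bE\Big[\exp\Big(-4\int_0^\infty w(x+\xi_v)\,dv\Big)\Big], $$
which does not depend on the choice of $x$. We claim that $c_\rho>0$. With
positive probability, $x+\xi$ avoids $\overline B_1$. By transience it then
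stays at a positive distance from that ball, so $w/H$ is bounded along the path.
Moreover $\int_0^\infty H(x+\xi_v)\,dv$ has mean
$C\int|y-x|^{2-d}|y|^{2-d}dy$, which is finite since $d\geq5$. This proves the
claim.

Put $t=\rho^2/(2z)$, and note that
$Y_\infty(B_1)\leq S_\tau+Y_{\tau,\infty}(B_1)$. Given $\xi$, the two terms on
the right are independent. On $\{\tau\leq t\}$, (\ref{lawS}) gives
$$
\bP(S_\tau\leq\rho^4z^{-3}\,|\,\xi)\geq\bP(S_t\leq\rho^4z^{-3})=\bP(\eta^2\geq z).
$$
Next, apply (\ref{lapY}) to $\lambda\un_{B_1}$ and let $\lambda\to\infty$. By
Lemma \ref{barrier},
$$
\bP\big(Y_{\tau,\infty}(B_1)=0\,\big|\,\xi\big)\geq
\exp\Big(-4\int_\tau^\infty w(\xi_v)\,dv\Big).
$$
Finally, $\bP(\tau\leq t)\geq\bP(|\xi^{(1)}_t|\geq\rho)=\bP(\eta^2\geq2z)$. The
strong Markov property of $\xi$ at $\tau$ now gives
$$
p_\infty(\rho^{-4/3}z)\geq c_\rho\,\bP(\eta^2\geq2z)\,\bP(\eta^2\geq z)
=e^{-\frac32z+o(z)} .
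$$
Hence $\liminf z^{-1}\log p_\infty(z)\geq-\frac32\rho^{4/3}$. Let
$\rho\downarrow1$. \cqfd

\section{Proof of the results.}\label{proofsec}

\subsection{Proof of Theorem \ref{typical}.}

We first treat the spine, by the usual scheme for laws of the iterated
logarithm.

\begin{lemma}\label{lil}
For every $t>0$, $\bP$-a.s.\ $\Theta(Y_t,0)=(3/2)^3=27/8$.
\end{lemma}

\pf we prove the two inequalities separately.

\medskip\noindent
$\bullet$ {\it Lower bound.} Let $a>2/3$, $\theta\in(0,1)$ and $r_n=\theta^n$.
Then $\ell(r_n)\sim\log n$. By (\ref{link}) and Lemma \ref{small},
$$ \bP\big(Y_{r_n^2}(B_{r_n})\leq a^{-3}g(r_n)\big)=n^{-3a/2+o(1)}, $$
which is summable. So a.s.\ $Y_t(B_{r_n})>a^{-3}g(r_n)$ for all large $n$. Since
$g(r_{n+1})/g(r_n)\to\theta^4$, monotonicity gives
$\Theta(Y_t,0)\geq\theta^4a^{-3}$. Let $\theta\uparrow1$ and $a\downarrow2/3$.

\medskip\noindent
$\bullet$ {\it Upper bound.} Let $0<a<2/3$. For $n\geq2$, put $r_n=(n!)^{-6}$
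and $s_n=n^6r_n^2$. Then $s_{n+1}=(n+1)^{-6}r_n^2$, and again
$\ell(r_n)\sim\log n$. The variable
$$ X_n=Y_{s_{n+1},s_n}\big(B(\xi_{s_{n+1}},r_n)\big) $$
depends only on the increments of $\xi$ and on the Poisson atoms in the time
interval $(s_{n+1},s_n]$. So the $X_n$ are independent. Moreover $X_n$ has the
law of $Y_{s_n-s_{n+1}}(B_{r_n})$, which is at most $Y_\infty(B_{r_n})$. Hence
$$ \bP\big(X_n\leq a^{-3}g(r_n)\big)\geq p_\infty(a\,\ell(r_n))=n^{-3a/2+o(1)} . $$
This is not summable, so a.s.\ $X_n\leq a^{-3}g(r_n)$ infinitely often.

By Chebyshev's inequality, (\ref{lawS}) and (\ref{far}) respectively, each of
the events
$$
\{|\xi_{s_{n+1}}|>r_n/n\},\qquad\{S_{s_{n+1}}>r_n^4/n\},\qquad
\{Y_{s_n,\infty}(B_{r_n})>r_n^4/n\}
$$
has probability $O(n^{-2})$. So a.s.\ none of them occurs for large $n$. With
$r_n'=(1-1/n)r_n$, we then have $B_{r'_n}\subset B(\xi_{s_{n+1}},r_n)$ and
$$
Y_t(B_{r_n'})\leq S_{s_{n+1}}+X_n+Y_{s_n,\infty}(B_{r_n})\leq X_n+2r_n^4/n .
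$$
Since $r_n^4/n=o(g(r_n))$ and $g(r'_n)\sim g(r_n)$, we get
$\Theta(Y_t,0)\leq a^{-3}$. Let $a\uparrow2/3$. \cqfd

We now prove Theorem \ref{typical}. Fix $t>0$ and $x\in\bR^d$. By Lebesgue's
differentiation theorem, the finite measure $\bM'$ satisfies
$\bM'(B(y,r))=O(r^d)$ as $r\to0$, for Lebesgue-almost every $y$. The point
$x-\xi_t$ has a density and is independent of $\bM'$. As $d\geq5$, it follows
that a.s.\ $\bM'(B(x-\xi_t,r))=o(g(r))$. Lemmas \ref{palm} and \ref{lil} then
give
$$ \bE_\mu\big[Z_t\big(\{y:\Theta(\bM,y)\neq27/8\}\big)\big]=0 . $$
Integrating over $t$ proves the theorem. \cqfd

\subsection{Proof of Theorem \ref{every}.}

For $n\geq4$, put $h_n=2^{-n}$ and $g_n=g(h_n)$. Note that
$\ell(h_n)=\log(n\log2)\geq1$, and that $D:=\sup_{n\geq4}g_n/g_{n+1}$ is finite.
For $t>0$ and $y\in\bR^d$, define
$$
F(t,y)=1\vee\sup\Big\{\frac{g_n}{\bM_{t-h_n}(B(y,h_n))}\ ;\ n\geq4,\ h_n\leq t\Big\}
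\in[1,\infty],
$$
and put
$$ \nu_0(A)=\int_0^\infty dt\int_AZ_t(dy)\,F(t,y)^2 . $$
If $\bM(A)=0$, then $Z_t(A)=0$ for almost every $t$, so $\nu_0(A)=0$. The next
two lemmas therefore prove Theorem \ref{every}, with $\nu=D^4\nu_0$.

\begin{lemma}\label{finite}
The measure $\nu_0$ is $\bP_\mu$-a.s.\ finite.
\end{lemma}

\pf by Lemma \ref{small}, there is $a_0\geq2$ such that $p_1(z)\leq e^{-z}$ for
all $z\geq a_0$. Let $a\geq a_0$, $n\geq4$ and $t\geq h_n$. We apply the Markov
property at time $t-h_n$, and then Lemma \ref{palm} at time $h_n$ with initial
measure $Z_{t-h_n}$. Dropping $\bM'$, and using $Y_{h_n}\geq Y_{h_n^2}$ and
(\ref{link}), we get
\begin{align*}
\bE_\mu\Big[Z_t\big(\{y:\bM_{t-h_n}(B(y,h_n))\leq a^{-3}g_n\}\big)\Big]
&\leq\bE_\mu\big[\langle Z_{t-h_n},1\rangle\big]\,
\bP\big(Y_{h_n}(B_{h_n})\leq a^{-3}g_n\big)\\
&\leq\langle\mu,1\rangle\,e^{-a\ell(h_n)}\\
&\leq\langle\mu,1\rangle\,e^{2-a}\,(n\log2)^{-2}.
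\end{align*}
Summing over $n$ gives
$\bE_\mu[Z_t(\{y:F(t,y)>a^3\})]\leq C\langle\mu,1\rangle e^{-a}$ for all $t>0$
and $a\geq a_0$. Hence $\bE_\mu[\langle Z_t,F(t,\cdot)^2\rangle]$ is bounded in
$t$. So a.s.\ $\int_0^T\langle Z_t,F(t,\cdot)^2\rangle\,dt$ is finite for every
$T<\infty$. Since $Z_t=0$ for large $t$, the lemma follows. \cqfd

The second lemma involves no probability. It holds for every right-continuous
path $Z$ such that $\bM$ is finite.

\begin{lemma}\label{determ}
For every $x\in\Ran$, we have $\Theta(\nu_0,x)\geq D^{-4}$.
\end{lemma}

\pf by (\ref{range}), $x\in\supp\bM_\varepsilon$ for some $\varepsilon>0$. Fix
$n\geq6$ with $h_n\leq\varepsilon$, and put
$$
V=\nu_0\big(B(x,2h_n)\big),\qquad
m_k=\bM_{\varepsilon-h_k}\big(B(x,h_n+h_k)\big),\quad k\geq n .
$$
Suppose that $t\geq\varepsilon-h_{k+1}$ and $y\in B(x,h_n+h_{k+1})$. Then
$t-h_{k+1}\geq\varepsilon-h_k\geq0$ and $B(y,h_{k+1})\subset B(x,h_n+h_k)$, so
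$F(t,y)\geq g_{k+1}/m_k$. These pairs $(t,y)$ have mass $m_{k+1}$ under
$dt\,Z_t(dy)$. Thus $V\geq m_{k+1}\,g_{k+1}^2/m_k^2$. Also $V\geq m_n$, because
$F\geq1$. Multiplying the two bounds gives
\begin{equation}\label{product}
V^2\geq\frac{m_n}{m_k}\cdot\frac{m_{k+1}}{m_k}\cdot g_{k+1}^2,\qquad k\geq n .
\end{equation}
Since $x\in\supp\bM_\varepsilon$, every $m_k$ is at least
$\bM_\varepsilon(B(x,h_n))>0$. So $m_k/g_k^2$ tends to infinity, and it attains
its minimum over $k\geq n$. At a minimising index $k$, (\ref{product}) gives
$$
V^2\geq\frac{g_n^2}{g_k^2}\cdot\frac{g_{k+1}^2}{g_k^2}\cdot g_{k+1}^2
\geq D^{-4}g_n^2 .
$$
If $2h_n\leq r\leq4h_n$, we conclude that
$\nu_0(B(x,r))\geq D^{-2}g_n\geq D^{-4}g(r)$. This holds for all large $n$,
which proves the lemma. \cqfd

\section{Proof of Theorem \ref{main}.}\label{mainsec}

Fix a path for which the conclusions of Theorems \ref{typical} and \ref{every}
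hold, and let $\Gamma=\{x\in\Ran:\Theta(\bM,x)=27/8\}$. By (\ref{range}) and
Theorem \ref{typical}, $\Gamma$ is a Borel set that carries $\bM$. Since
$\nu\ll\bM$, Lemma \ref{density}\,(i) gives
$$ \cP_g(\Ran\setminus\Gamma)\leq\nu(\Ran\setminus\Gamma)=0 . $$
Let $A$ be a Borel set. Both parts of Lemma \ref{density} apply to $\bM$ on
$A\cap\Gamma$, so
$$
\bM(A)=\bM(A\cap\Gamma)=\tfrac{27}{8}\,\cP_g(A\cap\Gamma)
=\tfrac{27}{8}\,\cP_g(A\cap\Ran).
$$
This proves the theorem for $\beta=1$, and hence for every $\beta>0$. \cqfd

\begin{remark}
The Brownian Snake versions (Theorems 1.2 and 1.3 of \cite{Du}) follow, with
$\kappa_d=27/8$. Let $\cM$ and $\cR$ be the occupation measure and the range of
the snake under its excursion measure, still denoted by $\bN_0$. Under
$\bP_{\delta_0}$, one can write $\bM=\sum_i\cM^i$ and
$\Ran\cup\{0\}=\bigcup_i\cR^i$ for a Poisson family of excursions with intensity
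$\bN_0$. For $\delta>0$, the event $\{\cR\not\subset\overline B_\delta\}$ has
finite positive $\bN_0$-measure (see \cite{LGbook}, Chapters IV and V). So with
positive probability exactly one excursion leaves $\overline B_\delta$. Given
this, that excursion has law
$\bN_0(\,\cdot\,|\,\cR\not\subset\overline B_\delta)$, and its occupation
measure and range agree with $\bM$ and $\Ran$ outside $\overline B_\delta$. Let
$\delta\to0$, and note that $\{0\}$ is null for $\cM$ and for $\cP_g$. We obtain
that $\bN_0$-a.e., $\cM=\frac{27}{8}\cP_g(\,\cdot\cap\cR)$ and
$\Theta(\cM,x)=\frac{27}{8}$ for $\cM$-almost every $x$. \hfill$\square$
\end{remark}

\end{document}
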